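\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\Ty}{\mathrm{Ty}}

\begin{document}

\title{Finiteness properties of the Greenberg--Sergiescu group and of the
related extensions of the Ptolemy--Thompson group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Greenberg--Sergiescu extension of Thompson's group $T$ by the infinite braid
group is of type $F_\infty$, and in particular finitely presented. More generally,
we find the exact finiteness length of the extension attached to any integral
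cocycle on the dyadic points. It is $0$, $1$, $2$ or $\infty$, according to the
signs of two integers $a,b$. The associated central extension has class
$m(m-1)\chi-ab\,\alpha$ for some integer $m$.
\end{abstract}

\section{Introduction and statements}

Greenberg and Sergiescu (\cite{GrS}) used the discrete Godbillon--Vey cocycle to
construct an extension
\[ 1\to B_\infty\to \A_T\to T\to 1 \]
of Thompson's group $T$ by the stable braid group. Its restriction to the
commutator subgroup of $F$ is acyclic, and is a group-theoretic model of the path
fibration over $\Omega S^3$. Kapoudjian and Sergiescu (\cite{KS}) realized $\A_T$
as a mapping class group of a planar surface. Funar and Sergiescu (\cite{FS})
then used it, together with the braided Ptolemy--Thompson group $T^*$, to describe
the central extensions of $T$, among them the one arising in quantum
Teichm\"uller theory.

The group $T^*$ and its twin $T^\sharp$ were introduced by Funar and Kapoudjian
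as simpler relatives of $\A_T$. They are finitely presented (\cite{FK}), and
Genevois, Lonjou and Urech (\cite{GLU}) proved the conjecture that they are of
type $F_\infty$. The original group has remained much less understood. To our
knowledge, nothing beyond finite generation (\cite{FS}) was known about its
finiteness properties.

We determine these properties for $\A_T$ and for the whole family in which it is
placed in \cite{FS}. Set $Y=\Z[\frac12]/\Z$. A \emph{cocycle} is a map
$K:T\times Y\to\Z$ such that each $K(\gamma,\cdot)$ has finite support and
\[ K(\gamma\delta,y)=K(\gamma,\delta y)+K(\delta,y). \]
The sum $\sum_yK(\gamma,y)$ vanishes because $T$ is perfect. Each cocycle defines
an extension $\A_K$ of $T$ by $B_\infty$, recalled in Section~2. On the
stabilizer $F$ of $0$ the map $K(\cdot,0)$ is a homomorphism, so there are unique
integers $a,b$ with
\begin{equation}\label{ab}
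K(\gamma,0)=-a\log_2\gamma'_+(0)-b\log_2\gamma'_-(0),\qquad \gamma\in F .
\end{equation}
Here $\gamma'_+$ and $\gamma'_-$ are the right and left derivatives. Our main
result is the following.

\begin{theorem}\label{main}
Let $K$ be a cocycle.
\begin{enumerate}
\item If $a>0$ or $b>0$, then $\A_K$ is of type $F_\infty$.
\item If $a\le0$ and $b\le0$, let $d\in\{0,1,2\}$ be the number of nonzero
integers among $a,b$. Then $\A_K$ is of type $F_d$ but not of type $FP_{d+1}$.
\end{enumerate}
\end{theorem}

The group $\A_T$ corresponds to the cocycle
$\gamma''=\log_2\gamma'_+-\log_2\gamma'_-$, for which $(a,b)=(-1,1)$.

\begin{corollary}
The Greenberg--Sergiescu group $\A_T$ is of type $F_\infty$. In particular it is
finitely presented.
\end{corollary}

The family therefore also contains finitely generated groups that are not
finitely presented, and finitely presented groups that are not of type $FP_3$.
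Finite generation is asserted in \cite{FS} for every $K$; the theorem shows that
the case $a=b=0$ must be excluded. Up to the choice of sign, the answer is the
description of the $\Sigma$-invariants of $F$ by Bieri, Geoghegan and
Kochloukova (\cite{BGK}), shifted by one degree. We do not use that description.

Abelianizing $B_\infty$ turns $\A_K$ into a central extension $\A_K^{\rm ab}$ of
$T$ by $\Z$. We take the clockwise half twist as generator of $\Z$. Recall from
\cite{GS} that $H^2(T)$ is freely generated by the Euler class $\chi$ and the
discrete Godbillon--Vey class $\alpha$. We will see that $\A_K$ is isomorphic to
a member $\A_{a,b,m}$ of an explicit three-parameter family, with
$\A_T=\A_{-1,1,0}$.

\begin{theorem}\label{class}
The class of $\A^{\rm ab}_{a,b,m}$ is $m(m-1)\,\chi-ab\,\alpha$. The
abelianization of $\A_{a,b,m}$ is $\Z/\gcd(m(m-1),ab)\Z$.
\end{theorem}

For $\A_T$ this recovers the class $\alpha$ of \cite{GrS}. The same argument
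explains the coefficient of the dilogarithmic extension of \cite{FS} as
$12=(-3)(-4)$.

Our approach starts from the cube complex of \cite{GLU}, and uses their
connectivity theorem for arcs together with Brown's criterion (\cite{Br}). The
new difficulty is that $\A_K$ has infinite index in the asymptotic mapping class
group of its surface. Infinitely many orbits of subsurfaces have the same
topological type, so the size of a subsurface no longer gives a cocompact
filtration. We record the orbits by integer labels, and use a height function
which in some regions decreases when the subsurface grows. Descending links which
mix expansions and contractions occur earlier in the work of Witzel and Zaremsky
on $F$ (\cite{WZ}).

The paper is organized as follows. Section~2 puts cocycles into normal form.
Section~3 constructs the complex and describes its links. Theorem~\ref{main} is
proved in Section~4 and Theorem~\ref{class} in Section~5. The last section
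returns to the questions on geometric extensions raised in \cite{FS}.

\tableofcontents

\section{The extensions of $T$ associated to cocycles}

\subsection{The enhanced ribbon tree}

A \emph{standard interval} is an interval $[j2^{-l},(j+1)2^{-l}]\subset[0,1]$
with $l\ge0$. Every nonzero $y\in Y$ is the midpoint of exactly one of them. We
write $|y|$ for the least $l\ge0$ with $2^ly\in\Z$.

The planar surface $S$, called $ED^*$ in \cite{FS}, is glued from the following
pieces. There is a disk called the \emph{base}, and a disk called a \emph{node}
for each standard interval. For each $y\in Y$ there is a \emph{line}, which is an
infinite chain of squares containing the punctures $(y,1),(y,2),\dots$, one in
each square. The base is glued to the line at $0$ and to the node of $[0,1]$. The
node of $I$ is glued, in counterclockwise order, to the node of its parent (or to
the base), to the node of the first half of $I$, to the line at the midpoint of
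$I$, and to the node of the second half of $I$.

The \emph{branch} over $I$ consists of the nodes of the standard subintervals of
$I$ and of the lines at the interior points of $I$. A \emph{tail} is a line with
finitely many initial squares removed. We identify all nodes with one model and
all squares with another. Any two branches, and any two tails, are then
canonically identified.

Let $\PP$ be a partition of the circle into $r$ standard intervals, with set of
endpoints $\partial\PP$, and let $n:\partial\PP\to\Z_{\ge0}$. The
\emph{admissible subsurface} $\Sigma(\PP,n)$ is obtained by removing from $S$ the
branches over the intervals of $\PP$ and, for each $y\in\partial\PP$, the tail
following the first $n(y)$ squares of the line at $y$. It is a disk with
$N=\sum n(y)$ punctures. Its frontier consists of $2r$ arcs, leading alternately
to tails and to branches.

A homeomorphism of $S$ is \emph{rigid outside} $\Sigma$ if it maps $\Sigma$ onto
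an admissible subsurface and is the canonical identification on each
complementary component. Let $\M$ be the group of isotopy classes of
orientation-preserving homeomorphisms that are rigid outside some admissible
subsurface. As in \cite{GLU}, the elements that preserve $\Sigma$ and are rigid
outside it form an extension of $\Z/r\Z$ by the braid group $B(\Sigma)$.

An element $f\in\M$ induces $\gamma_f\in T$ and a finitely supported function
$\tau_f:Y\to\Z$ of sum zero, defined by
\[ f(y,j)=(\gamma_fy,\,j+\tau_f(y))\quad\text{for large } j . \]
One has $\tau_{fg}(y)=\tau_f(\gamma_gy)+\tau_g(y)$. The kernel of
$f\mapsto(\gamma_f,\tau_f)$ is $B_\infty=\bigcup B(\Sigma)$. Every pair
$(\gamma,\tau)$, with $\tau$ finitely supported of sum zero, occurs: it
prescribes a rigid map between the complements of two large admissible disks
having equally many punctures. If $\gamma$ and $\tau$ are supported in the
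interior of a standard interval $I$, the same construction gives $f$ supported in
the branch over $I$.

\begin{definition}[\cite{KS,FS}]
The extension associated to the cocycle $K$ is
\[ \A_K=\{f\in\M:\ \tau_f=K(\gamma_f,\cdot)\}. \]
\end{definition}

\subsection{The normal form of a cocycle}

For $v:Y\to\Z$ set $\partial v(\gamma,y)=v(\gamma y)-v(y)$, and let $\delta_0$ be
the indicator function of $0$. Put
\[ \lambda(\gamma,y)=|y|-|\gamma y|-\log_2\gamma'_+(y),\qquad
   \rho(\gamma,y)=|y|-|\gamma y|-\log_2\gamma'_-(y). \]
Both satisfy the cocycle identity. They vanish when $y$ is interior to a standard
interval that $\gamma$ maps affinely onto a standard interval, so they are
cocycles. We denote by $\A_{a,b,m}$ the group associated to
\begin{equation}\label{normal}
K=a\lambda+b\rho+(m+a+b)\,\partial\delta_0 .
\end{equation}
Since $\gamma''=\rho-\lambda$, we have $\A_T=\A_{-1,1,0}$.

\begin{proposition}\label{nf}
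Let $K$ be a cocycle and let $a,b$ be given by \eqref{ab}. For some $m\in\Z$
there is an isomorphism $\A_K\to\A_{a,b,m}$ inducing the identity on $T$ and on
$H_1(B_\infty)$.
\end{proposition}

\begin{proof}
The cocycle $K'=K-a\lambda-b\rho$ vanishes on $F\times\{0\}$. Hence
$v(\gamma0)=K'(\gamma,0)$ is well defined and $K'=\partial v$. For each
$\gamma\in T$ we have $v(\gamma y)=v(y)$ for all but finitely many $y$. Each of
the maps $y\mapsto y/2$ and $y\mapsto(y+1)/2$ of $(0,1)$ is made of two
restrictions of elements of $T$. So both preserve $v(y)$ as soon as $|y|>L$, for
some $L\ge1$.

For a binary word $w$, let $I\cdot w$ be the standard subinterval of $I$ with
address $w$. Let $C_w$ be the set of midpoints of the intervals $I\cdot w$, with
$I$ arbitrary. We have shown that $v$ is the sum of a finitely supported function
and an integral combination of the functions $1_{C_w}$, with $w$ of length $L$.

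For such a word we build a homeomorphism $\Phi_w$ of $S$ by moving the punctures
in $L+2$ steps. Fix distinct points $z_0,\dots,z_L$ in the model node.
\begin{itemize}
\item Slide each line at $y\ne0$ one square inwards, bringing its first puncture
to the point $z_0$ of the adjacent node.
\item For $j=1,\dots,L$, and for every $I$, push the puncture lying at $z_{j-1}$
in the node of $I\cdot w_1\cdots w_{j-1}$ to the point $z_j$ in the node of
$I\cdot w_1\cdots w_j$.
\item For every $I$, slide the line at the midpoint of $I\cdot w$ one square
outwards, taking in the puncture at $z_L$.
\end{itemize}
Each step is a locally finite product of disjointly supported moves, which we
perform in the same way in every node. Therefore $\Phi_w$ commutes with the
canonical identification of two branches, except in their first few levels. Far
out on the line at $y$ it is the translation by
$t_w(y)=1_{C_w}(y)-1+\delta_0(y)$.

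It follows that $\Phi_w$ normalizes $\M$. Conjugation by it preserves $\gamma_f$
and adds $\partial t_w(\gamma_f,\cdot)$ to $\tau_f$. It thus carries $\A_K$ onto
the group of $K+\partial1_{C_w}+\partial\delta_0$. Similarly, conjugation in $\M$
adds to $K$ any $\partial t$ with $t$ finitely supported of sum zero. These
operations and their inverses reduce $v$ to a multiple of $\delta_0$. They
preserve the orientation of half twists.
\end{proof}

From now on $K$ is given by \eqref{normal} and $\A=\A_{a,b,m}$.

\section{A contractible cube complex}

\subsection{Labelled vertices}

Fix an integer $q\ge1$ with $q+a+b\ge1$. The \emph{defect} of $f\in\M$ is
$D_f=\tau_f-K(\gamma_f,\cdot)$. It has sum zero, it satisfies
$D_{fg}(y)=D_f(\gamma_gy)+D_g(y)$, and it vanishes exactly when $f\in\A$. If $g$
is rigid outside $\Sigma(\PP,n)$, then $D_g$ vanishes off $\partial\PP$.

\begin{definition}
A \emph{vertex} is a class $[\Sigma,f]$ of pairs, where $\Sigma=\Sigma(\PP,n)$ is
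admissible and $f\in\M$ has defect supported in $\partial\PP$. Two pairs
$(\Sigma,f)$ and $(\Sigma',f')$ are equivalent if $f'^{-1}f$ has a representative
that maps $\Sigma$ onto $\Sigma'$ and is rigid outside $\Sigma$.
\end{definition}

The group $\A$ acts by $g[\Sigma,f]=[\Sigma,gf]$. The numbers $r$ and $N$ depend
only on the vertex. Each complementary component of $\Sigma$ is identified with
the model branch or the model tail, so $f$ gives an injection of the punctures of
that model into the punctures of $S$. We call it the \emph{marking} of the
component. It does not depend on the representative.

The marking of the branch over $I$ determines its \emph{chart}, the composition
of $\gamma_f$ with the affine map $[0,1]\to I$. The marking of the tail at $y$
determines its \emph{position} $\bar y=\gamma_fy$ and its \emph{offset}
$o=n(y)+\tau_f(y)$.

For $y\in\partial\PP$, let $2^{-|y|-\ell^+(y)}$ and $2^{-|y|-\ell^-(y)}$ be the
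lengths of the intervals of $\PP$ starting and ending at $y$. The \emph{label} of
the tail at $y$ is
\begin{equation}\label{label}
p(y)=n(y)+D_f(y)-a\ell^+(y)-b\ell^-(y)-(m+a+b)\delta_0(y)-q .
\end{equation}
Let $u_+$ and $u_-$ be the charts of the branches following and preceding this
tail. Substituting \eqref{normal} gives
\begin{equation}\label{intrinsic}
p(y)=o+a\bigl(|\bar y|+\log_2u_+'(0)\bigr)+b\bigl(|\bar y|+\log_2u_-'(1)\bigr)
-(m+a+b)\delta_0(\bar y)-q .
\end{equation}
By \eqref{intrinsic} the labels depend only on the vertex, and by \eqref{label}
they are $\A$-invariant. We number them $p_1,\dots,p_r$ in counterclockwise
cyclic order. Since $\sum\ell^+=\sum\ell^-=r-1$, we have
\begin{equation}\label{count}
N=\sum_ip_i+(q+a+b)\,r+m .
\end{equation}

\begin{lemma}\label{orbits}
Two vertices with the same cyclic sequence of labels lie in the same $\A$-orbit.
Every sequence for which the right side of \eqref{count} is nonnegative occurs.
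\end{lemma}

\begin{proof}
Let $[\Sigma,f]$ and $[\Sigma',f']$ have the same labels, and hence the same $r$
and $N$. Choose $g$ rigid outside $\Sigma$, mapping $\Sigma$ onto $\Sigma'$ and
matching the labels. Then $[\Sigma,f'g]=[\Sigma',f']$, and \eqref{label} gives
$D_{f'g}=D_f$. So $f'gf^{-1}\in\A$.

For the second claim take any $\Sigma$ with the required $r$ and $N$. Choose $f$
with $\gamma_f=1$ and with the defect prescribed by \eqref{label}, which has sum
zero by \eqref{count}.
\end{proof}

\subsection{Contractibility}

A vertex $[\Sigma,f]$ has one \emph{elementary expansion} for each complementary
component. For a tail, it adds the first square to $\Sigma$. For the branch over
$I$, it adds the node of $I$ and the first $q$ squares of the line at its
midpoint. The element $f$ is unchanged. Any set of elementary expansions of a
vertex spans a cube. We write $x\le x'$ if $x'$ is obtained from $x$ by a
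sequence of elementary expansions.

Fix $r_0\ge3$, and let $X$ be the cube complex spanned by the vertices with
$r\ge r_0$. The next statement and its proof follow \cite{GLU}.

\begin{proposition}\label{contr}
The complex $X$ is contractible, and the stabilizers of its cubes in $\A$ are of
type $F_\infty$.
\end{proposition}

\begin{proof}
The stabilizer of $[\Sigma,f]$ contains $fB(\Sigma)f^{-1}$ with finite index. The
stabilizer of a cube has finite index in that of its bottom vertex. This proves
the second claim.

The vertices above $[\Sigma,f]$ are the $[\Sigma',f]$, where
$\Sigma'\supset\Sigma$ has at least $q$ squares on each new line. Distinct
$\Sigma'$ give distinct vertices. For $\Sigma'$ large we have
$[\Sigma',f]=[f(\Sigma'),1]$. Hence any finite set $U_0$ of vertices has an upper
bound $z$.

Let $U$ be the finite set of vertices lying between some element of $U_0$ and
$z$. If $x\ne z$ is minimal in $U$, the cubes spanned by $U$ that contain $x$ are
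faces of a single cube, the one spanned by the expansions of $x$ that stay below
$z$. Removing $x$ therefore preserves the homotopy type. Repeating this shows
that $U$ spans a contractible subcomplex.
\end{proof}

\subsection{Links and complexes of arcs}

The edges at a vertex $x=[\Sigma,f]$ are of four kinds, which we call
\emph{moves}. Their effect on the labels follows from \eqref{label}.
\begin{itemize}
\item The \emph{exposure} at $i$ is the expansion of the $i$-th tail. It adds $1$
to $p_i$.
\item The \emph{splitting} between $i$ and $i+1$ is the expansion of the branch
between these tails. It subtracts $a$ from $p_i$ and $b$ from $p_{i+1}$, and
inserts a tail of label $0$.
\item An \emph{absorption} at $i$ undoes an exposure. It subtracts $1$ from
$p_i$.
\item A \emph{merge} at $i$ undoes a splitting, and requires $p_i=0$. It deletes
the $i$-th tail, adds $a$ to $p_{i-1}$ and adds $b$ to $p_{i+1}$.
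\end{itemize}
An exposure or an absorption \emph{uses} the frontier arc of its tail, and a
splitting uses that of its branch. A merge uses the frontier arcs of its tail and
of the two adjacent branches.

\begin{lemma}\label{moves}
Absorptions at $i$ correspond to isotopy classes of arcs in $\Sigma$ joining the
frontier arc of the $i$-th tail to a puncture. If $p_i=0$, merges at $i$
correspond to isotopy classes of systems of $q$ disjoint such arcs. Subject to
the condition $r\ge r_0$, the cubes containing $x$ correspond to sets of moves
that use disjoint sets of frontier arcs and have disjoint arcs.
\end{lemma}

\begin{proof}
In the piece added by an elementary expansion, draw standard arcs from the
frontier of the new tail to the new punctures. This assigns to each cube at $x$ a
system of moves and arcs as described.

Conversely, take such a system. Any admissible subsurface with the same $r$ and
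$N$ represents $x$. So we may assume that the branches to be merged are the two
halves of a standard interval, that the line between them has $q$ squares in
$\Sigma$, and that each absorbing line has at least one. Composing $f$ with a
braid makes the given arcs standard, and we can then remove the pieces. At the
endpoint $y$ deleted by a merge, \eqref{label} reads $p(y)=D_f(y)$. The smaller
pair is therefore a vertex exactly when the deleted labels vanish.

The braids fixing the standard arcs are those of the smaller disk, so this vertex
depends only on the system.
\end{proof}

Consider now a disk with $N$ punctures and $s$ disjoint boundary intervals, and
integers $1\le c_1,\dots,c_s\le q$. Let $\mathcal C(c_1,\dots,c_s)$ be the
following complex. Its vertices are isotopy classes of systems of $c_i$ disjoint
arcs from the $i$-th interval to punctures. Its simplices are collections of
disjoint such systems at distinct intervals.

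We use the following theorem from \cite{GLU}: \emph{if all $c_i=1$ and $N\ge2s$,
this complex is homotopy equivalent to a wedge of $(s-1)$-spheres.}

\begin{lemma}\label{arcs}
If $N\ge(q+1)s$, then $\mathcal C(c_1,\dots,c_s)$ is $(s-2)$-connected.
\end{lemma}

\begin{proof}
Let $Q$ be the set of isotopy classes of systems of disjoint arcs with at most
$c_i$ arcs at the $i$-th interval. The arcs at an interval are linearly ordered.
Put $z\le z'$ if $z$ consists of initial segments of $z'$. The poset $Q$ is
contractible, since the empty system is its minimum.

Let $Q_0$ consist of the systems with exactly $c_i$ arcs at the $i$-th interval
for some $i$. Deleting the arcs at all incomplete intervals is a deformation
retraction of $Q_0$ onto the face poset of $\mathcal C(c_1,\dots,c_s)$.

Add the elements $z\in Q\setminus Q_0$ in order of decreasing size. Each is
attached along $Q_{>z}$. Keeping only the first new arc at each interval is a
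deformation retraction of $Q_{>z}$ onto the face poset of
$\mathcal C(1,\dots,1)$, for the disk cut along $z$. This disk has at least $2s$
punctures, so $Q_{>z}$ is $(s-2)$-connected. Thus $(Q,Q_0)$ is
$(s-1)$-connected, and the claim follows.
\end{proof}

\section{Computing the finiteness length}

\subsection{The height function}

Fix $k\ge3$ and set
\[ r_0=k(3k+5),\qquad r_1=2r_0+4k,\qquad c=|a|+|b|+1 . \]
Within a cube, the label of a surviving tail varies by at most $c$, and a tail
that is created or deleted has label $0$. Let $\varphi(p)=0$ for $p\le c$ and
$\varphi(p)=2^p$ for $p>c$. The \emph{height} of a vertex is
\[ h(x)=\sum_i\varphi(p_i)+|r-r_1| . \]
Let $X_t$ be the subcomplex spanned by the vertices of height at most $t$. On
$X_t$ the number $r$ and the labels are bounded above. The labels are then
bounded below as well, by \eqref{count} and $N\ge0$. By Lemma~\ref{orbits}, $\A$
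acts cocompactly on $X_t$.

To break ties, enumerate the finite sets of charts in any way, and let $\nu(x)$
be the number given to the set of charts of $x$. The \emph{key} of $x$ is the
triple
\[ \Bigl(h(x),\ \nu(x),\ \sum_i|p_i|\Bigr), \]
ordered lexicographically. It need not be $\A$-invariant.

Each cube has a unique vertex of maximal key. Indeed, two of its vertices have
the same $\nu$ exactly when they differ only by exposures and absorptions. Among
such vertices the key is maximized by choosing the larger value of $|p_i|$ in
each coordinate.

The \emph{descending link} $\Lk(x)$ is the part of the link of $x$ given by the
cubes in which $x$ has maximal key. The keys are well ordered, and adding $x$ in
its turn cones off $\Lk(x)$. Consequently:
\begin{equation}\label{morse}
\begin{minipage}{0.86\textwidth}
if $\Lk(x)$ is $(j-1)$-connected whenever $h(x)>t_0$, then $(X,X_{t_0})$ and all
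$(X_t,X_{t_0})$ with $t\ge t_0$ are $j$-connected.
\end{minipage}
\end{equation}

The \emph{type} of a move is obtained by forgetting its arcs. Two types are
\emph{compatible} if they use disjoint sets of frontier arcs. For a compatible
set $\sigma$ of types, the key of the resulting vertex $x+\sigma$ does not depend
on the arcs. Let $\Ty(x)$ be the simplicial complex of those $\sigma$ such that,
for every nonempty $\sigma'\subset\sigma$, the vertex $x+\sigma'$ has $r\ge r_0$
and has smaller key than $x$. The simplices of $\Lk(x)$ are the simplices of
$\Ty(x)$ equipped with disjoint arcs.

\begin{definition}
The following types are called \emph{lowering} at $x$:
\begin{enumerate}
\item an absorption at a positive label, or an exposure at a negative label;
\item a splitting $w$ with $h(x+\sigma+w)<h(x+\sigma)$ for every $\sigma$
compatible with $w$;
\item provided $r\ge r_0+2k$, a merge $w$ satisfying the same inequality for
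every compatible $\sigma$ with fewer than $2k$ elements.
\end{enumerate}
\end{definition}

The types in (1) are precisely the exposures and absorptions that belong to
$\Ty(x)$. Adding one of them to a compatible set never increases $h$. For an
exposure this is because a negative label stays at most $c$ throughout a cube.

\begin{lemma}\label{add}
Let $\sigma$ be a simplex of $\Ty(x)$, possibly empty. Let $\omega$ be a set of
lowering types such that $\sigma\cup\omega$ is compatible. If $\omega$ contains a
merge, suppose also that $|\sigma\cup\omega|\le2k$. Then $\sigma\cup\omega$ is a
simplex of $\Ty(x)$.
\end{lemma}

\begin{proof}
The condition $r\ge r_0$ is preserved. Take $\sigma'\subset\sigma$ and
$\omega'\subset\omega\setminus\sigma$, not both empty.

If $\omega'$ contains a splitting or a merge, then
$h(x+\sigma'+\omega')<h(x+\sigma')\le h(x)$.

Otherwise, adding $\omega'$ preserves $\nu$ and does not increase $h$. If
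$\sigma'$ contains a splitting or a merge, the pair $(h,\nu)$ is already strictly
smaller at $x+\sigma'$ than at $x$. If it does not, all the moves are of kind
(1), and $\sum|p_i|$ decreases. In every case the key decreases.
\end{proof}

\subsection{Connectivity of the descending links}

\begin{lemma}\label{free}
\begin{enumerate}
\item If a lowering exposure or splitting is compatible with every other vertex
of $\Ty(x)$, then $\Lk(x)$ is a cone.
\item Let $W$ be a compatible set of $j\le k$ lowering absorptions and merges.
Suppose that no vertex of $\Ty(x)$ is incompatible with two elements of $W$, and
that $N\ge(2q+1)k$. Then $\Lk(x)$ is $(j-2)$-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{add}, since these moves involve no arcs.

For the second we use a link argument of the usual kind (see \cite{HV}). Let
$L_W$ be the full subcomplex on the moves with type in $W$. It is
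$(j-2)$-connected by Lemmas~\ref{add} and~\ref{arcs}. For a simplex $\sigma$ with
no vertex in $L_W$, let $G_\sigma$ be the part of its link lying in $L_W$. We
obtain $\Lk(x)$ from $L_W$ by attaching the cones $\sigma*G_\sigma$ along
$\partial\sigma*G_\sigma$, in order of increasing dimension of $\sigma$.

Let $\sigma$ have $i$ vertices. If $i<j$, at least $j-i$ elements of $W$ are
compatible with $\sigma$. By Lemma~\ref{add}, $G_\sigma$ is the complex
$\mathcal C$ for these elements, in the disk cut along the arcs of $\sigma$. It
is $(j-i-2)$-connected by Lemma~\ref{arcs}. Hence $\partial\sigma*G_\sigma$ is
$(j-3)$-connected. The same holds for $i\ge j$, because
$\partial\sigma=S^{i-2}$. So the pair $(\Lk(x),L_W)$ is $(j-2)$-connected.
\end{proof}

\begin{proposition}\label{links}
There is $t_0$ such that the following holds whenever $h(x)>t_0$. If $a>0$ or
$b>0$, then $\Lk(x)$ is $(k-2)$-connected. If $a,b\le0$, then $\Lk(x)$ is
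$(d-1)$-connected.
\end{proposition}

\begin{proof}
Since $k-2\ge1\ge d-1$, any case in which $\Lk(x)$ is $(k-2)$-connected is
settled for both statements.

\medskip\noindent
\emph{Case 1: some label is negative.} The exposure there is lowering. The only
other type incompatible with it is the absorption at the same tail, which is not
in $\Ty(x)$. So $\Lk(x)$ is a cone.

Assume from now on that all labels are nonnegative. By \eqref{count} we have
$N\ge\sum p_i+r+m$. Thus $N\ge(2q+1)k$ once $t_0$ is large.

\medskip\noindent
\emph{Case 2: at least $k$ labels are positive.} Apply Lemma~\ref{free}(2) to the
absorptions at $k$ of them.

Assume from now on that fewer than $k$ labels are positive. Since $r\ge r_0$,
there is a run of at least $3k+4$ consecutive zero labels. Moves that affect only
labels in this run do not change $\sum\varphi(p_i)$ anywhere in a cube at $x$.

\medskip\noindent
\emph{Case 3: $r\ge r_1+2k$.} Take the merges at the places $2,5,\dots,3k-1$ of
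the run. They are lowering, because each decreases $|r-r_1|$. No type is
incompatible with two of them, so Lemma~\ref{free}(2) applies with $j=k$.

\medskip\noindent
\emph{Case 4: $r<r_0+2k$.} Every vertex of a cube at $x$ has at most $2r<r_1$
tails. The splitting between the second and third tails of the run is therefore
lowering. The merges at these two tails increase $h$, so they are not in
$\Ty(x)$. Hence $\Lk(x)$ is a cone.

\medskip
There remains the range $r_0+2k\le r<r_1+2k$. Here the largest label $\mu$ is as
large as we wish, once $t_0$ is large.

\medskip\noindent
\emph{Case 5: $a>0$ or $b>0$.} Suppose $a>0$; for $b>0$ reverse the direction of
the circle. Start at a tail of label $\mu$. From a tail $i$ of positive label,
pass to $i^+=i+1$ if $p_{i+1}>0$, and to $i^+=i+2$ otherwise. Stop on reaching a
zero label. This walk cannot cross the run of zeros, so it has fewer than $k$
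steps. Some step therefore satisfies
\[ p_i-p_{i^+}\ge\mu/k . \]
In particular $p_i\ge\mu/k$ and $p_{i+1}\le p_i-\mu/k$.

Add the splitting between $i$ and $i+1$ to any compatible set. The term of $h$
for the tail $i$ decreases by at least $2^{p_i-c-1}$. The term for the tail $i+1$
increases by at most $2^{p_{i+1}+c}$, and $|r-r_1|$ changes by $1$. For $\mu$
large the splitting is lowering.

The only other type that can be incompatible with it is a merge at $i+1$, when
$p_{i+1}=0$. In that case $p_{i+2}\le p_i-\mu/k$, and this merge increases $h$ by
at least $2^{p_i}-2^{p_{i+2}}-1>0$. So it is not in $\Ty(x)$, and $\Lk(x)$ is a
cone.

\medskip\noindent
\emph{Case 6: $a,b\le0$.} Let $p_i=\mu$. Put into $W$ the absorption at $i$. If
$a<0$, add the absorption at $i+1$ when $p_{i+1}>0$, and the merge at $i+1$ when
$p_{i+1}=0$. If $b<0$, do the same at $i-1$.

Each merge so chosen decreases $p_i$ and increases no label. Added to any
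compatible set, it decreases $h$ by at least $2^{\mu-c-1}-1$, so it is lowering.
There is no merge at $i$, and hence no type is incompatible with two elements of
$W$. As $|W|=d+1$, Lemma~\ref{free}(2) shows that $\Lk(x)$ is
$(d-1)$-connected.
\end{proof}

\subsection{Essential spheres}

\begin{proposition}\label{spheres}
If $a,b\le0$, then $\widetilde H_d(X_t)\ne0$ for arbitrarily large $t$.
\end{proposition}

\begin{proof}
Let $\mu$ be large and put $t=2^\mu-1$, so that all labels in $X_t$ are smaller
than $\mu$. By Lemma~\ref{orbits} there is a vertex $x$ with $r=r_1$, with
$p_i=\mu$, and with all other labels zero. Consider the $d+1$ types
$w_0,\dots,w_d$ of Case~6: the absorption at $i$, the merge at $i+1$ if $a<0$,
and the merge at $i-1$ if $b<0$.

For each $j$ choose two moves $w_j',w_j''$ of type $w_j$ whose arcs end at
different sets of punctures. Choose the arcs for different $j$ in disjoint
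subdisks. Selecting one of the two moves for every $j$ gives $2^{d+1}$ cubes.
They form a $(d+1)$-ball $\mathbb B$ with center $x$, a product of paths of
length two.

At a vertex of $\partial\mathbb B$ the $i$-th label is at most $\mu-1$, the other
labels are nonpositive, and $|r-r_1|\le2$. Thus $\partial\mathbb B\subset X_t$.
Since $X$ is contractible, it suffices to find a $(d+1)$-cocycle on $X$ that
vanishes on $X_t$ and not on $\mathbb B$.

For a vertex $z$, let $E(z)$ be the set of markings of the complementary
components of all the vertices $z'\ge z$. An elementary expansion removes exactly
one element from $E(z)$, namely the marking of the expanded component. For a
marking $e$, define $g_e(z)=1$ if $e\in E(z)$, and $g_e(z)=0$ otherwise. On any
cube, $g_e$ is constant unless one direction expands a component marked by $e$.
In that case it is the coordinate in this direction.

Let $e_j$ be the marking of the component created by the move $w'_j$. We obtain a
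cubical map
\[ (g_{e_0},\dots,g_{e_d}):X\to[0,1]^{d+1}. \]
Pull back the cochain dual to the top cell, and call the resulting cocycle
$\Omega$. It is nonzero exactly on the $(d+1)$-cubes whose directions expand the
components marked by $e_0,\dots,e_d$. Exactly one cube of $\mathbb B$ has this
property, because $w_j'$ and $w_j''$ use different punctures. So
$\Omega(\mathbb B)=\pm1$.

Let $z$ be the top vertex of any cube on which $\Omega$ is nonzero. Its
components include those obtained by expanding $e_0,\dots,e_d$. So $z$ has a tail
with the same marking as the $i$-th tail of $x$. If $a\ne0$ it has the same
following branch, and if $b\ne0$ it has the same preceding branch. By
\eqref{intrinsic} this tail has label $\mu$. Hence $z\notin X_t$, and $\Omega$
vanishes on $X_t$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}

We use the following form of Brown's criterion (\cite{Br}). Let a group $G$ act
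on a contractible complex with cell stabilizers of type $F_\infty$, and let
$(X_t)$ be an exhaustion by cocompact invariant subcomplexes.
\begin{itemize}
\item If some $X_t$ is $(j-1)$-connected, then $G$ is of type $F_j$.
\item If $G$ is of type $FP_{j+1}$, then for every $t_0$ the map
$\widetilde H_j(X_{t_0})\to\widetilde H_j(X_t)$ vanishes for all large $t$.
\end{itemize}
By Proposition~\ref{nf} it is enough to treat $\A=\A_{a,b,m}$, and by
Proposition~\ref{contr} the criterion applies to $X$.

If $a>0$ or $b>0$, then Proposition~\ref{links} and \eqref{morse} show that
$X_{t_0}$ is $(k-2)$-connected. So $\A$ is of type $F_{k-1}$, for every $k\ge3$.

If $a,b\le0$, the pairs $(X,X_{t_0})$ and $(X_t,X_{t_0})$ are $d$-connected. The
first fact shows that $X_{t_0}$ is $(d-1)$-connected, so $\A$ is of type $F_d$.
The second shows that $\widetilde H_d(X_{t_0})\to\widetilde H_d(X_t)$ is onto. By
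Proposition~\ref{spheres} this map is nonzero for arbitrarily large $t$. Hence
$\A$ is not of type $FP_{d+1}$. \qed

\section{Computing the class of $\A^{\rm ab}$}

The image $z$ of a clockwise half twist is central in
$\M/[B_\infty,B_\infty]$. Write the class of $\A^{\rm ab}$ as
$c_\chi\chi+c_\alpha\alpha$. We use the normalizations of \cite{GS,FS}. The class
$\chi$ is that of the group of lifts of $T$ to the line, and $2\alpha$ is
represented by
\[ gv(g,h)=\sum_{y}\bigl(\log_2h'_+(y)\cdot g''(hy)
   -\log_2g'_+(hy)\cdot h''(y)\bigr). \]

\subsection{The Euler coefficient}

\begin{lemma}\label{euler}
We have $c_\chi=m(m-1)$.
\end{lemma}

\begin{proof}
Let $\PP$ be the partition into $r=2^j$ equal intervals. Choose $n$ so that all
labels of $[\Sigma(\PP,n),1]$ are equal. By \eqref{count},
$N\equiv m\pmod r$.

Let $\theta\in\M$ be rigid outside $\Sigma$ and send each complementary component
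to the next one of the same kind, counterclockwise. Choose it to be the identity
on a smaller disk containing the punctures, and a fractional twist on the collar
in between. Since $\theta$ preserves the labels, \eqref{label} gives
$D_\theta=0$. So $\theta\in\A$, and it lifts the rotation by $1/r$.

The braid $\theta^r$ is the clockwise full twist on $N$ strands, with image
$z^{N(N-1)}$. The extension therefore restricts to
$N(N-1)\equiv m(m-1)$ in $H^2(\Z/r\Z)=\Z/r\Z$. In this group $\chi$ restricts to
$1$, while $2\alpha$ restricts to $0$ because $gv$ vanishes on rotations. Hence
$2c_\chi\equiv2m(m-1)\pmod{2^j}$ for all $j$.
\end{proof}

\subsection{The Godbillon--Vey coefficient}

\begin{lemma}\label{gv}
We have $c_\alpha=-ab$.
\end{lemma}

\begin{proof}
Choose $u,w\in T$ supported in $[0,\frac12]$ and $[\frac12,1]$ respectively,
trivial near $0$, and with $u'_-(\frac12)=w'_+(\frac12)=\frac12$. They commute.
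Only $y=\frac12$ contributes to $gv(u,w)$ and $gv(w,u)$, and
$gv(u,w)-gv(w,u)=-2$. Thus $\alpha$ takes the value $-1$ on the torus defined by
$(u,w)$. The class $\chi$ vanishes on this torus, since $u$ and $w$ have a common
fixed point. So for any lifts to $\A^{\rm ab}$,
\[ \tilde u\tilde w\tilde u^{-1}\tilde w^{-1}=z^{-c_\alpha}. \]

Let $\psi_-\in\M$ slide the punctures one step along a band which comes in on the
line at $\frac14$ and goes out on the line at $\frac12$. Define $\psi_+$ in the
same way, with $\frac34$ in place of $\frac14$. Since $K(u,\frac12)=b$ and
$K(w,\frac12)=a$, there are lifts
\[ \tilde u=u_1\psi_-^{\,b},\qquad \tilde w=w_1\psi_+^{\,a}, \]
with $u_1$ and $w_1$ supported in the branches over $[0,\frac12]$ and
$[\frac12,1]$. The element $u_1$ commutes with $w_1$ and $\psi_+$, and $w_1$
commutes with $\psi_-$. Therefore $[\tilde u,\tilde w]$ is conjugate to
$[\psi_-^b,\psi_+^a]$.

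Finally, $\psi_-\psi_+\psi_-^{-1}\psi_+^{-1}$ is the clockwise half twist of the
first two punctures of the line at $\frac12$. To see this, draw that line
pointing upwards, so that the line at $\frac34$ is on the left. The four slides
move the first puncture to the left, the second to the right, and then return
them in the same order. The vector from the first to the second turns from up,
through right, to down. As $z$ is central, $[\psi_-^b,\psi_+^a]$ has image
$z^{ab}$.
\end{proof}

These two lemmas give the first assertion of Theorem~\ref{class}. For the second,
$T$ is perfect, so the five-term exact sequence identifies $H_1(\A)$ with the
cokernel of the map $H_2(T)\to\Z$ defined by the extension class. Since $\chi$
and $\alpha$ form a basis of ${\rm Hom}(H_2(T),\Z)$, its image is generated by
$m(m-1)$ and $ab$. \qed

\section{Odds and ends}

\subsection{The numbers $12$ and $6$}

The proof of Lemma~\ref{euler} applies without change to the groups of
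\cite{FK}. For $T^*$, an admissible polygon with $r$ frontier arcs contains $r-3$
punctures off its frontier. The Euler coefficient is therefore $(-3)(-4)=12$.
This is the coefficient of the dilogarithmic extension found in \cite{FS}.

For $T^\sharp$ the polygon contains $r-2$ punctures, and the coefficient is
$(-2)(-3)=6$. This is the value obtained by Kim (\cite{Ki}) for the Kashaev
quantization. Fractional twists of this kind were used in \cite{GLU} to study
torsion.

\subsection{Minimal geometric extensions}

In \cite{FS} a geometric extension is called minimal if it is generated by a half
twist and by lifts of the two standard generators of $T$, of orders $4$ and $3$.
It is suggested there that a suitable minimality condition should leave finitely
many extensions. This particular condition does not, if the lifts may be chosen
freely.

\begin{proposition}
If $(a,b)\ne(0,0)$, then $\A_{a,b,m}$ is generated by a half twist and suitable
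lifts of the two standard generators of $T$.
\end{proposition}

\begin{proof}
Take any lifts $f,g$, with $g$ lifting the generator of order $3$. By
Theorem~\ref{main} the group is finitely generated, hence generated by $f$, $g$
and $B(\Sigma)$ for some $\Sigma$. Since $g^3\in B_\infty$, we may enlarge
$\Sigma$ so that $g$ preserves it and is rigid outside it.

Then $g$ is the product of a braid and a fractional twist that centralizes
$B(\Sigma)$. After multiplying $g$ by an element of $B(\Sigma)$, we may assume
that it conjugates each Artin generator, except the last, to the next one. Now
$g$ and the first Artin generator generate a subgroup containing $B(\Sigma)$.
\end{proof}

By Theorem~\ref{class}, these groups fall into infinitely many isomorphism
classes.

Our results cover every extension defined by a cocycle. They do not classify
arbitrary extensions of $T$ by $B_\infty$, and they do not provide an explicit
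finite presentation of $\A_T$.

{\small
\begin{thebibliography}{99}

\bibitem{BGK}
R.~Bieri, R.~Geoghegan and D.~Kochloukova, \emph{The Sigma invariants of
Thompson's group $F$}, Groups Geom. Dyn. 4 (2010), 263--273.

\bibitem{Br}
K.~S.~Brown, \emph{Finiteness properties of groups}, J. Pure Appl. Algebra 44
(1987), 45--75.

\bibitem{FK}
L.~Funar and C.~Kapoudjian, \emph{The braided Ptolemy--Thompson group is finitely
presented}, Geom. Topol. 12 (2008), 475--530.

\bibitem{FS}
L.~Funar and V.~Sergiescu, \emph{Central extensions of the Ptolemy--Thompson
group and quantized Teichm\"uller theory}, J. Topol. 3 (2010), 29--62.

\bibitem{GLU}
A.~Genevois, A.~Lonjou and C.~Urech, \emph{Asymptotically rigid mapping class
groups I: Finiteness properties of braided Thompson's and Houghton's groups},
Geom. Topol. 26 (2022), 1385--1434.

\bibitem{GS}
\'E.~Ghys and V.~Sergiescu, \emph{Sur un groupe remarquable de
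diff\'eomorphismes du cercle}, Comment. Math. Helv. 62 (1987), 185--239.

\bibitem{GrS}
P.~Greenberg and V.~Sergiescu, \emph{An acyclic extension of the braid group},
Comment. Math. Helv. 66 (1991), 109--138.

\bibitem{HV}
A.~Hatcher and K.~Vogtmann, \emph{Tethers and homology stability for surfaces},
Algebr. Geom. Topol. 17 (2017), 1871--1916.

\bibitem{KS}
C.~Kapoudjian and V.~Sergiescu, \emph{An extension of the Burau representation to
a mapping class group associated to Thompson's group $T$}, Contemp. Math. 389
(2005), 141--164.

\bibitem{Ki}
H.~K.~Kim, \emph{The dilogarithmic central extension of the Ptolemy--Thompson
group via the Kashaev quantization}, Adv. Math. 293 (2016), 529--588.

\bibitem{WZ}
S.~Witzel and M.~C.~B.~Zaremsky, \emph{The $\Sigma$-invariants of Thompson's
group $F$ via Morse theory}, in Topological methods in group theory, London Math.
Soc. Lecture Note Ser. 451, Cambridge Univ. Press, 2018.

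\end{thebibliography}
}

\end{document}
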